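\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={(\arabic*)},leftmargin=2em}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{CH}}
\newcommand{\Db}{{\bar D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
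\newcommand{\Rep}{\mathrm{Rep}}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title[Pseudodeformation rings with a condition]{A direct construction of pseudodeformation rings with a stable condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\setcounter{tocdepth}{1}
\begin{abstract}
Wake and Wang-Erickson proved that a stable condition on finite Galois modules has a universal Cayley-Hamilton representation and cuts out a closed subspace of pseudodeformation space. We give a short, elementary proof. The universal object is obtained from the completed group algebra by intersecting kernels, and the only result on pseudorepresentations that we assume is the existence of the unrestricted pseudodeformation ring.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many properties of Galois representations, such as being finite-flat, pass to subquotients and finite direct sums. Ramakrishna \cite{Ram} showed that any such property is represented by a quotient of Mazur's deformation ring. A pseudorepresentation has no underlying module on which to test the property. Wake and Wang-Erickson \cite{WWE} overcame this by testing it on Cayley-Hamilton algebras, and they proved the analogue of Ramakrishna's theorem for the resulting notion.

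Their proof starts from the universal Cayley-Hamilton algebra, imposes the condition on it one Artinian quotient at a time, and then modifies the result so that it carries a pseudorepresentation again. We show that none of these three steps is needed. If one divides the completed group algebra by everything that vanishes in all Cayley-Hamilton representations with the condition, then every required identity is inherited from those representations. Only finiteness remains to be checked, and it follows from a classical lemma on nil algebras with a one-paragraph proof.

\subsection{Background}

Let $p$ be a prime and let $G$ be a profinite group with Mazur's property $\Phi_p$: every pro-$p$ quotient of an open subgroup is topologically finitely generated. Let $\F$ be a finite field of characteristic $p$, let $W=W(\F)$, and let $\Db:G\to\F$ be a pseudorepresentation of dimension $d$. Write $(R,\m)$ for its universal pseudodeformation ring and $D^u:G\to R$ for the universal pseudodeformation.

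We fix a \emph{stable condition} $\cC$, meaning a non-empty class of finite $\Z_p[G]$-modules that is closed under isomorphisms, subquotients and finite direct sums. Let $\CH_{G,\Db}$ be the category of Cayley-Hamilton representations of $G$ lying over $\Db$. Those whose underlying $G$-module has $\cC$ form a full subcategory $\CH^\cC_{G,\Db}$, and a pseudorepresentation is said to have $\cC$ if one of them induces it. Full definitions are in \S\ref{subsec:review}.

\subsection{Results}

The following statement collects the main general results of \cite{WWE}, namely Theorems 2.5.3, 2.5.5, 2.6.4 and 2.7.1 there.

\begin{thm}[Wake--Wang-Erickson]\label{thm:main}\hfill
\begin{enumerate}
\item The category $\CH^\cC_{G,\Db}$ has an initial object $(R^\cC,E^\cC,\rho^\cC,D^\cC)$, and it is a quotient of the initial object of $\CH_{G,\Db}$. The maps $R\to R^\cC$ and $R[G]\to E^\cC$ are surjective, and $E^\cC$ is a finitely generated $R^\cC$-module.
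\item Let $f:R\to A$ be a homomorphism of coefficient rings. Then $D^u\otimes_{R,f}A$ has $\cC$ if and only if $f$ factors through $R^\cC$. In particular, $R^\cC$ represents the functor of pseudodeformations of $\Db$ with $\cC$.
\item Let $(A,E,\rho,D)$ be a Cayley-Hamilton representation and let $N$ be a faithful, finitely generated $E$-module. Then $N$ has $\cC$ if and only if $E$ does.
\item The formal stack $\Rep^d_G$ of representations of rank $d$ has a unique closed substack whose points over finite local rings are the representations with $\cC$. The same holds for the formal scheme $\Rep^{\square,d}_G$ of framed representations.
\end{enumerate}
\end{thm}

The whole proof is in \S\S\ref{subsec:stability}--\ref{subsec:constr}. There is no restriction on $p$, $d$ or $\Db$.

The rest of the paper consists of complements. In \S\ref{subsec:equations} we recover the generators and relations by which $R^\cC$ and $E^\cC$ are defined in \cite{WWE}. In \S\ref{sec:gma} we deduce the two further results of \cite{WWE} on multiplicity-free $\Db$, quoting the same structure theory that is quoted there.

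\subsection{Context}

The only earlier proof of Theorem \ref{thm:main} known to us is the original one; later work such as \cite{NT,ACHTW} refers back to it. It has three ingredients that we avoid.

The first is Wang-Erickson's theorem on the universal Cayley-Hamilton algebra \cite[Prop.~3.6]{WE}. That theorem draws on the theory of PI-algebras. It also uses the fact that a pseudorepresentation factors through its Cayley-Hamilton quotient, which Chenevier \cite{Che} derives from a theorem of Vaccarino. Here the initial object of $\CH_{G,\Db}$ is an output: it is the case where $\cC$ is the class of all modules.

The second is a functor ``largest quotient with $\cC$'', which gives a tower of modules that must be shown to be compatible and to be algebras \cite[Lems.~2.3.5, 2.4.1--2.4.3]{WWE}. We use one ideal of $\Z_p\lb G\rb$ instead. This also makes parts (3) and (4) immediate, and independent of pseudorepresentations.

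The third is the Cayley-Hamilton quotient by an ideal \cite[Lem.~2.4.5]{WWE}, which rests on kernels of pseudorepresentations and Amitsur's formula. In our construction the pseudorepresentation descends for a formal reason.

\subsection{Notation and conventions}

A \emph{coefficient ring} is a commutative Noetherian $\Z_p$-algebra $A$ that is complete and separated for the $\fa$-adic topology, where $\fa\ni p$ is an ideal with $A/\fa$ finitely generated over $\F_p$. These are the topologically finitely generated rings used in \cite[\S2.2]{WWE}. The local ones are the complete Noetherian local $\Z_p$-algebras with finite residue field. We allow $A=0$, so that $R^\cC=0$ is the case in which no pseudodeformation has $\cC$. Homomorphisms of topological rings or groups, and actions of $G$, are continuous.

A maximal ideal $\n\subset A$ contains $\fa$. Hence $\n^i$ is open, and $A/\n^i$ is finite by the Nullstellensatz. For a finitely generated $A$-module $M$, Krull's intersection theorem gives
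\begin{equation}\label{eq:krull}
\bigcap_{\n}\bigcap_{i\ge1}\n^iM=0.
\end{equation}

\subsubsection{A note on attribution}
The definitions involving $\cC$, and the theorems we reprove, are due to Wake and Wang-Erickson. Pseudorepresentations in this generality and Cayley-Hamilton representations are due to Chenevier \cite{Che}, following Bella\"iche--Chenevier \cite{BC}.

Our tools also have precedents. Lemma \ref{lem:ideal} is an instance of the correspondence between closed classes and equations found in \cite{Gab,Rei}; algebra quotients that detect $\cC$ appear in \cite[Lem.~2.4.3]{WWE} and \cite{WEinf}. Intersecting kernels is Birkhoff's way of building relatively free algebras; compare \cite{dSL} for deformations of representations. Lemma \ref{lem:nil} is Levitzki's theorem \cite{Lev}, proved by a standard linearization. Deducing finiteness from $\Phi_p$, nilpotence and Nakayama's lemma follows the outline of \cite[Prop.~3.6]{WE}. What we add is the observation that these tools alone prove Theorem \ref{thm:main}.

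\section{The universal Cayley-Hamilton representation with a condition}
\label{sec:main}

After recalling definitions in \S\ref{subsec:review}, we encode $\cC$ by an ideal in \S\ref{subsec:stability} and prove parts (3) and (4) of Theorem \ref{thm:main}. We give a finiteness criterion in \S\ref{subsec:finite}, and prove parts (1) and (2) in \S\ref{subsec:constr}.

\subsection{Review of pseudorepresentations and Cayley-Hamilton algebras}
\label{subsec:review}

\begin{defn}
Let $E$ be an algebra over a commutative ring $A$. A \emph{pseudorepresentation} $D:E\to A$ of dimension $d$ is a family of maps $D:E\otimes_AB\to B$, natural in the commutative $A$-algebra $B$, such that
\[
D(1)=1,\qquad D(xy)=D(x)D(y),\qquad D(bx)=b^dD(x)\quad(b\in B).
\]
The polynomial $\chi_D(x,t)=D(t-x)\in B[t]$ is monic of degree $d$. A pseudorepresentation $G\to A$ is a pseudorepresentation of $A[G]$ for which the coefficients of $\chi_D(g,t)$ are continuous in $g\in G$.
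\end{defn}

By a \emph{generic element} we mean a sum $X=u_1g_1+\dots+u_ng_n$, with $g_i\in G$ and indeterminates $u=(u_1,\dots,u_n)$. Every element of every $B[G]$ is a specialization of a generic element. By naturality, identities may therefore be checked on generic elements.

\begin{thm}[{Chenevier \cite[Props.~3.3, 3.7]{Che}}]
On the category of complete Noetherian local $W$-algebras with residue field $\F$, the functor of pseudorepresentations $G\to A$ lifting $\Db$ is representable.
\end{thm}

This defines $(R,D^u)$. The coefficients of the polynomials $D^u(X)$ generate a dense $W$-subalgebra of $R$. Otherwise they would generate a proper subalgebra of $R/(p,\m^2)$, so some surjection $R\to\F[\epsilon]/(\epsilon^2)$ would send them into $\F$; this surjection would classify the constant deformation, which is absurd. It follows that a $W$-homomorphism $f:R\to A$ to any coefficient ring is determined by $D^u\otimes_{R,f}A$.

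\begin{defn}
A \emph{Cayley-Hamilton representation} $Y=(A,E,\rho,D)$ consists of a coefficient ring $A$, an $A$-algebra $E$ that is finitely generated as a module,\footnote{In \cite{WWE} finite generation is first required only as an algebra. It is noted there that this is equivalent, and it is the module form that enters the definition of condition $\cC$ \cite[Defn.~2.5.2]{WWE}. The algebra $E$ has its $\fa$-adic topology, for which $D$ is automatically continuous.} a homomorphism $\rho:G\to E^\times$, and a pseudorepresentation $D:E\to A$ such that $\chi_D(x,x)=0$ for all $B$ and all $x\in E\otimes_AB$. A \emph{morphism} $Y\to Y'$ is a compatible pair of ring homomorphisms $A\to A'$ and $E\to E'$ that carries $\rho$ to $\rho'$ and pulls $D'$ back to $D\otimes_AA'$.

The objects of $\CH_{G,\Db}$ are the $Y$ for which $A$ is a $W$-algebra and $D\circ\rho=D^u\otimes_{R,f_Y}A$ for a $W$-homomorphism $f_Y:R\to A$, necessarily unique. Its morphisms are the $W$-linear ones.
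\end{defn}

\begin{defn}[{\cite[\S2.5]{WWE}}]
Let $M$ be a finitely generated module over a coefficient ring $A$, with an $A$-linear action of $G$. We say that $M$ \emph{has $\cC$} if $M/\n^iM$ lies in $\cC$ for all maximal ideals $\n$ and all $i\ge1$. We say that $(A,E,\rho,D)$ \emph{has $\cC$} if $E$ does, with $G$ acting by left multiplication. A pseudorepresentation $G\to A$ \emph{has $\cC$} if it equals $D\circ\rho$ for some $(A,E,\rho,D)$ with $\cC$.
\end{defn}

In \cite{WWE} this definition is made only for local $A$. Since $R^\cC$ will be a quotient of $R$, allowing all $A$ only strengthens Theorem \ref{thm:main}.

\subsection{The ideal of a stable condition}
\label{subsec:stability}

Let $\Lambda=\Z_p\lb G\rb$, and let $M$ be as in the last definition. Each $M/\fa^iM$ is killed by $p^i$ and fixed by an open subgroup of $G$. So $\Lambda$ acts on $M=\varprojlim M/\fa^iM$, compatibly with $G$-equivariant linear maps and with base change. In the same way, $\rho:G\to E^\times$ extends to $\rho:\Lambda\to E$. Define a closed two-sided ideal
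\[
I=\bigcap_{V\in\cC}\Ann_\Lambda(V).
\]

\begin{lem}\label{lem:ideal}
The module $M$ has $\cC$ if and only if $IM=0$. In particular, $(A,E,\rho,D)$ has $\cC$ if and only if $\rho(I)=0$.
\end{lem}

\begin{proof}
By \eqref{eq:krull} it is enough to show that a finite module $M$ lies in $\cC$ if and only if $IM=0$. One direction is the definition of $I$. Suppose that $IM=0$. The open ideal $\Ann(M)$ contains the intersection of the closed ideals $\Ann(V)$, so by compactness of $\Lambda$ it contains the intersection of finitely many. Taking a direct sum, we find one $V\in\cC$ with $\Ann(V)\subset\Ann(M)$. Now $\Lambda/\Ann(V)$ embeds in a finite power of $V$ by $x\mapsto(xv)_{v\in V}$, and $M$ is a quotient of a finite power of $\Lambda/\Ann(V)$. Hence $M\in\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The ring $\Lambda$ acts on $N$ through $\rho:\Lambda\to E$, and $E\to\End_A(N)$ is injective. So $IN=0$ if and only if $\rho(I)=0$.
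\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
A point of $\Rep^d_G$ over $A$ is a projective $A$-module $V$ of rank $d$ with a linear action of $G$. Let $\fc\subset A$ be the ideal generated by the matrix coefficients
\[
\lambda(xv),\qquad x\in I,\quad v\in V,\quad\lambda\in\Hom_A(V,A).
\]
Let $A\to B$ be a homomorphism of coefficient rings. As $V$ is projective, $I$ kills $V\otimes_AB$ exactly when $\fc B=0$. By Lemma \ref{lem:ideal}, the representations with $\cC$ thus form a substack whose pullback to $\Spf A$ is $\Spf A/\fc$, that is, a closed substack. It is unique because, by \eqref{eq:krull}, an ideal of $A$ is determined by the finite local quotients of $A$ in which it vanishes. A choice of basis of $V$ changes nothing.
\end{proof}

\subsection{Finiteness}
\label{subsec:finite}

Let $k$ be an algebraic closure of $\F$.

\begin{lem}[Levitzki]\label{lem:nil}
Let $N$ be a finitely generated non-unital $k$-algebra, and suppose that $x^n=0$ for all $x\in N$, with $n$ fixed. Then $N$ is nilpotent.
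\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\ge2$ and $x,y\in N$. Since $(x+cy)^n=0$ for all $c$ in the infinite field $k$, the coefficient of $c$ vanishes: $\sum_{i=0}^{n-1}x^iyx^{n-1-i}=0$. Multiplying on the left by $x^{n-1}$ gives $x^{n-1}yx^{n-1}=0$. As $x^{2n-2}=0$ too, the ideal generated by $x^{n-1}$ has square zero. By induction, the sum of all these ideals contains $N^m$ for some $m$. The ideal $N^m$ is generated by the finitely many words of length $m$ in the generators of $N$, so it lies in a sum of finitely many square-zero ideals, say $r$ of them. Then $N^{m(r+1)}=0$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $Q$ be the quotient of $\F\lb G\rb$ by a closed two-sided ideal. If $\chi_\Db(x,x)$ vanishes in $Q\otimes_\F k$ for every $x\in k[G]$, then $Q$ is finite.
\end{lem}

\begin{proof}
By continuity, $\chi_\Db(h,t)=(t-1)^d$ for all $h$ in some open subgroup $H\subset G$. Let $P$ be the image of $H$ in $Q^\times$, and let $q\ge d$ be a power of $p$. For $h\in P$ we have $h^q-1=(h-1)^q=0$. So $P$ is a pro-$p$ group, and by $\Phi_p$ it has topological generators $h_1,\dots,h_r$.

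Let $N\subset Q\otimes k$ be the non-unital $k$-algebra generated by the $h_i-1$, and let $x\in N$. Let $Q'$ be the quotient of $Q$ by an open two-sided ideal. The augmentation ideal of a finite $p$-group over $k$ is nilpotent, so $x$ is nilpotent in $Q'\otimes k$. By hypothesis its minimal polynomial has degree at most $d$. Hence $x^d=0$ in every $Q'\otimes k$. Expanding in an $\F$-basis of $k$, we see that $x^d=0$ in $Q\otimes k$.

By Lemma \ref{lem:nil}, all long enough words in the $h_i-1$ vanish. So the $\F$-subalgebra $Q_0\subset Q$ generated by the $h_i$ is finite. It is closed and contains $h_i^{-1}=h_i^{q-1}$, so it contains $P$. The finite set $\sum_{g\in G/H}gQ_0$ therefore contains the image of $\F[G]$, which is dense in $Q$.
\end{proof}

\subsection{Construction}
\label{subsec:constr}

For $Y=(A,E,\rho,D)$ in $\CH_{G,\Db}$, the maps $f_Y$ and $\rho$ give a ring homomorphism $R[G]\to E$. Modulo $\fa^i$ it factors through $(R/\m^j)[G/U]$ for some $j$ and some open normal subgroup $U$. It thus extends continuously to $\rho_Y:R\lb G\rb\to E$. Letting $Y$ run over $\CH^\cC_{G,\Db}$, put
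\[
J=\bigcap_Y\ker f_Y,\qquad K=\bigcap_Y\ker\rho_Y,\qquad R^\cC=R/J,\qquad E^\cC=R\lb G\rb/K.
\]
The ideal $K$ is closed and contains $J$, so $E^\cC$ is a profinite $R^\cC$-algebra. Let $\rho^\cC:G\to(E^\cC)^\times$ be the natural map.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
\emph{Step 1: the Cayley-Hamilton identity.} Let $X$ be a generic element. Then $\chi_{D^u}(X,X)$ is a polynomial in $u$ with coefficients in $R[G]$. Each $\rho_Y$ sends it to $\chi_D(\rho(X),\rho(X))=0$, so these coefficients lie in $K$. Specializing, we find that $\chi_{D^u}(x,x)$ vanishes in $E^\cC\otimes_RB$ for every commutative $R$-algebra $B$ and every $x\in B[G]$.

\emph{Step 2: finiteness.} The ideal $\m E^\cC$ is closed, because $\m$ is finitely generated and $E^\cC$ is compact. By Step 1 with $B=k$, Lemma \ref{lem:finite} applies to $E^\cC/\m E^\cC$. This algebra is therefore finite, and so is spanned by finitely many elements of $G$. Let $M$ be their $R$-span in $E^\cC$. Then $M+\m^iE^\cC=E^\cC$ for all $i$, and every open ideal contains some $\m^iE^\cC$, so $M$ is dense. It is also compact, so $M=E^\cC$. Thus $R[G]\to E^\cC$ is surjective, and $E^\cC$ is a continuous image of some $R^r$. By compactness its topology is the $\m$-adic one.

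\emph{Step 3: the pseudorepresentation.} Let $z\in K\cap R[G]$ and let $s$ be a further indeterminate. Each $f_Y$ sends
\[
D^u(X+sz)-D^u(X)\in R[s,u]
\]
to $D(\rho(X))-D(\rho(X))=0$, so this polynomial has coefficients in $J$. Hence, for a commutative $R^\cC$-algebra $B$, we have $D^u(x+bz)=D^u(x)$ for all $x\in B[G]$ and $b\in B$. By Step 2, $E^\cC\otimes_{R^\cC}B$ is the quotient of $B[G]$ by the additive span of the elements $bz$. So $D^u$ descends to maps $D^\cC:E^\cC\otimes_{R^\cC}B\to B$. They are natural, multiplicative and homogeneous because $D^u$ is, and $\chi_{D^\cC}(x,x)=0$ by Step 1. We have obtained an object $Y^\cC=(R^\cC,E^\cC,\rho^\cC,D^\cC)$ of $\CH_{G,\Db}$.

\emph{Step 4: universality.} By Lemma \ref{lem:ideal}, the image of $I$ in $R\lb G\rb$ lies in $K$, and hence $Y^\cC$ has $\cC$. Let $Y$ have $\cC$. By construction $f_Y$ and $\rho_Y$ factor through $R^\cC$ and $E^\cC$. The resulting pair is a morphism $Y^\cC\to Y$, since compatibility with $D^\cC$ and $D$ can be checked on $R[G]$, where it is the definition of $f_Y$. Any morphism $Y^\cC\to Y$ induces $f_Y$ on $R$ and $\rho$ on $G$, so there is no other. Thus $Y^\cC$ is initial.

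Taking for $\cC$ the class of all finite modules, we get an initial object $Y_0=(R_0,E_0,\rho_0,D_0)$ of $\CH_{G,\Db}$. The morphism $Y_0\to Y^\cC$ is surjective on both rings, as $R\to R^\cC$ and $R[G]\to E^\cC$ factor through it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
If $D^u\otimes_{R,f}A$ is induced by an object $Y$ with $\cC$, then $f=f_Y$, which kills $J$. Conversely, if $f$ kills $J$, then $D^u\otimes_{R,f}A$ is induced by $E^\cC\otimes_{R^\cC}A$. This has $\cC$ by Lemma \ref{lem:ideal}.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{rem}
Being initial, $Y_0$ is the universal Cayley-Hamilton representation of \cite[Prop.~3.6]{WE}, where it is also shown that $R_0=R$. We have not needed that equality. A reader willing to assume that proposition, as is done in \cite{WWE}, may skip \S\ref{subsec:finite} and Steps 1 and 2, since every $\rho_Y$ factors through $E_0$.
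\end{rem}

\subsection{Equations for the universal object}
\label{subsec:equations}

Let $L\subset E_0$ be the two-sided ideal generated by $\rho_0(I)$. By Lemma \ref{lem:ideal}, the largest quotient module of $E_0/\m^iE_0$ with $\cC$ is $E_0/(L+\m^iE_0)$. So $L$ is the ideal called $K^\cC$ in \cite[Defn.~2.4.9]{WWE}, and the next statement identifies $Y^\cC$ with the object defined there.

\begin{prop}
Let $J_0\subset R_0$ be generated by the non-constant coefficients of the polynomials $D_0(1-tx)$ for $x\in L$. Then $R^\cC=R_0/J_0$ and $E^\cC=E_0/(L+J_0E_0)$.
\end{prop}

\begin{proof}
The ideal $L$ vanishes in $E^\cC$, and hence $J_0$ vanishes in $R^\cC$. It is enough to show that $D_0$ descends to the stated quotients, for they then form an object with $\cC$, and the morphism from $Y^\cC$ supplies the inverse maps. As in Step 3, we must show that $D_0(X+sz)\equiv D_0(X)\pmod{J_0}$ for $z\in L$.

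We compute over $B=(R_0/J_0)[s,u]/(s,u)^{d+1}$. Let $L_j\subset E_0\otimes B$ be the ideal of sums $y=\sum\mu_ax_a$, with $x_a\in L$ and $\mu_a$ a monomial of degree at least $j$. For $j\ge1$,
\[
(1+y)\prod_a(1-\mu_ax_a)\in1+L_{j+1}\qquad\text{and}\qquad D_0(1-\mu_ax_a)=1.
\]
As $L_{d+1}=0$, descending induction shows that $D_0=1$ on $1+L_1$. Taking $y=(1+X)^{-1}sz$ gives $D_0(1+X+sz)=D_0(1+X)$ in $B$. The parts of degree $d$ in $(s,u)$ of the two sides are $D_0(X+sz)$ and $D_0(X)$.
\end{proof}

\section{Generalized matrix algebras and extensions}
\label{sec:gma}

In this section $\Db$ is \emph{multiplicity-free}: it is the determinant of a direct sum of pairwise non-isomorphic absolutely irreducible representations $\bar\rho_i$ over $\F$, of dimensions $d_i$. We deduce Theorems 3.3.1 and 4.3.5 of \cite{WWE} from Theorem \ref{thm:main}. The first deduction is essentially the original one. The second applies the projective-module argument of \cite[\S1.5]{BC} directly to $E^\cC$.

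\subsection{Characterization by representations}

We use the following structure theorem, in which $\cC$ plays no part.

\begin{thm}\label{thm:gma}
Let $(A,E,\rho,D)$ be a non-zero quotient of $Y_0$.
\begin{enumerate}
\item There are orthogonal idempotents $e_i\in E$ with sum $1$, lifting the projectors onto the $\bar\rho_i$, such that $e_iEe_i\cong M_{d_i}(A)$ as $A$-algebras.
\item There are a finitely generated commutative $A$-algebra $S$ and an $A$-algebra map $E\to M_d(S)$ that pulls $\det$ back to $D\otimes_AS$ and is a split injection of $A$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is \cite[Thm.~2.22(ii)]{Che}. For (2), see \cite[Props.~1.3.9, 1.3.13]{BC}, and \cite[Prop.~2.23, Thm.~2.27]{WE} for the compatibility with $D$.
\end{proof}

Call a morphism $Y_0\to(B,M_d(B),r,\det)$, with $B$ finite and local, a \emph{finite point}.

\begin{thm}
A finite point factors through $Y^\cC$ if and only if the $G$-module $B^d$ has $\cC$. No other quotient of $Y_0$ has this property.
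\end{thm}

\begin{proof}
The first claim follows from Theorem \ref{thm:main}(1) and (3). Let $Y=(A,E,\rho,D)$ be any quotient of $Y_0$. A non-zero element of $E$ survives in some $E/\m^iE$, and hence in $M_d(S/\m^iS)$. By \eqref{eq:krull} it survives in $M_d(B)$ for a finite local quotient $B$ of $S/\m^iS$. So the finite points that factor through $Y$ determine $\ker(E_0\to E)$. They also determine $A$, which embeds in $E$ by Theorem \ref{thm:gma}(1).
\end{proof}

\subsection{Extensions with condition $\cC$}

Suppose that $\Db=\det(\bar\chi_1\oplus\bar\chi_2)$ for distinct characters $\bar\chi_i$. Let $A$ be a complete Noetherian local $W$-algebra with residue field $\F$, and let $\chi_i:G\to A^\times$ be deformations of $\bar\chi_i$ with $\cC$. The algebra $A\times A$, with $\rho=(\chi_1,\chi_2)$ and $D(a_1,a_2)=a_1a_2$, is an object of $\CH^\cC_{G,\Db}$. We obtain a map $R^\cC\to A$ and algebra maps $\chi_i:E^\cC\to A$.

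Choose $e_1,e_2\in E^\cC$ as in Theorem \ref{thm:gma}, and put $B^\cC=e_1E^\cC e_2$ and $C^\cC=e_2E^\cC e_1$. As $A$ is local, $\chi_i(e_j)=\delta_{ij}$. So the $\chi_i$ kill $B^\cC$ and $C^\cC$, and the reducibility ideal $B^\cC C^\cC\subset R^\cC$ vanishes in $A$. Therefore $B^\cC\otimes_{R^\cC}A$ is the module $B^{\cC,\mathrm{red}}\otimes A$ of \cite[Thm.~4.3.5]{WWE}. We write $\Ext^1_{A[G],\cC}$ for the classes of extensions whose middle term has $\cC$.

\begin{thm}
For each finitely generated $A$-module $M$, we have a natural isomorphism
\[
\Hom_A(B^\cC\otimes_{R^\cC}A,M)\cong\Ext^1_{A[G],\cC}(\chi_2,\chi_1\otimes_AM).
\]
The same holds for $C^\cC$, with the indices exchanged.
\end{thm}

\begin{proof}
Let $E=E^\cC\otimes_{R^\cC}A$, a quotient of $A[G]$. An extension $V$ of $\chi_2$ by $\chi_1\otimes M$ splits over $A$, so $G$ acts on it through the algebra $T=\left(\begin{smallmatrix}A&M\\0&A\end{smallmatrix}\right)$. The product of the diagonal entries makes $T$ a Cayley-Hamilton representation, and $T\cong\chi_1\oplus V$ as a $G$-module. So if $V$ has $\cC$, then $V$ is an $E$-module by Theorem \ref{thm:main}(1). The converse holds by Lemma \ref{lem:ideal}. Hence the right-hand side is $\Ext^1_E(\chi_2,\chi_1\otimes M)$.

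Put $B=e_1Ee_2=B^\cC\otimes A$. As $Ee_2=B\oplus Ae_2$, the map $\chi_2$ gives an exact sequence of left $E$-modules
\[
0\longrightarrow B\longrightarrow Ee_2\longrightarrow\chi_2\longrightarrow0.
\]
The module $Ee_2$ is projective, and $\Hom_E(Ee_2,\chi_1\otimes M)=e_2(\chi_1\otimes M)=0$. So $\Ext^1_E(\chi_2,\chi_1\otimes M)\cong\Hom_E(B,\chi_1\otimes M)$. For $x\in E$ and $b\in B$ we have $xb\in B$, and so $xb=e_1xe_1b=\chi_1(x)b$. The last group is therefore $\Hom_A(B,M)$.
\end{proof}

\section{Examples}

A closed two-sided ideal of $\Lambda$ is the intersection of the open two-sided ideals containing it, so it is determined by the finite modules it kills. This identifies $I$ for the conditions of \cite[\S5]{WWE}.

\subsection{Local conditions}
Let $G$ be the absolute Galois group of a finite extension of $\Q_\ell$. For the unramified condition, $I$ is the closed ideal generated by the elements $h-1$ with $h$ in the inertia group. Now let $\ell=p$, and let $\cC$ consist of the finite subquotients of stable lattices in crystalline (resp.\ semi-stable) representations with Hodge-Tate weights in $[a,b]$. Then $I$ is the set of elements of $\Lambda$ that act as zero on all such representations.

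\subsection{Global conditions}
Let $G$ be the Galois group of the maximal extension of a number field unramified outside a finite set of places. Suppose that $\cC$ is given by stable conditions at finitely many decomposition groups $G_v$, with ideals $I_v\subset\Z_p\lb G_v\rb$. Then $I$ is the closed two-sided ideal of $\Lambda$ generated by the images of the $I_v$.

\end{document}
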